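\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\F}{\mathbb{F}}
\newcommand{\tL}{\tilde L}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\sloppy

\title{The Erd\H{o}s--P\'osa property for all vertex-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every graph with an edge has the Erd\H{o}s--P\'osa property for
vertex-minors, extending a theorem about circle graphs.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is the following theorem.

\begin{theorem}\label{main}
For every graph $H$ with an edge and every positive integer $k$, there is an integer $t$
such that each graph either has a vertex-minor isomorphic to $kH$, or has a
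$t$-perturbation with no vertex-minor isomorphic to $H$.
\end{theorem}

\noindent Here $kH$ is the disjoint union of $k$ copies of $H$. Two graphs on the same vertex
set are \emph{$t$-perturbations} of each other if both are vertex-minors of a graph with $t$
further vertices. Vertex-minors are recalled in Section~\ref{sec:prelim}.

Campbell, Gollin, Hatzel, Kwon, McCarty, Oum, and Wiederrecht~\cite{EP} introduced this
property and proved Theorem~\ref{main} when $H$ is a circle graph. They asked whether it holds
for even one graph that is not a circle graph, and suspected that it does. They also proved a
converse: a graph that has a $t$-perturbation with no $H$ vertex-minor has no $(t+1)H$
vertex-minor. Together with Theorem~\ref{main}, this gives a characterization.

\begin{corollary}
Let $H$ be a graph with an edge and let $\mathcal G$ be a class of graphs. There is an integer
$t$ such that every graph in $\mathcal G$ has a $t$-perturbation with no $H$ vertex-minor if
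and only if, for some $k$, no graph in $\mathcal G$ has a $kH$ vertex-minor.
\end{corollary}

The situation for minors is different. Robertson and Seymour~\cite{GM5} showed that exactly
the planar graphs have the Erd\H{o}s--P\'osa property. Circle graphs usually play the role of
planar graphs for vertex-minors, but here the analogy fails. Theorem~\ref{main} is closer to
Liu's half-integral theorem~\cite{Liu}, which holds for all minors.

When $H$ is a circle graph, the grid theorem of Geelen, Kwon, McCarty, and Wollan~\cite{GKMW}
reduces the problem to graphs of bounded rank-width. For other $H$ no such reduction is
possible, and we must describe the highly connected parts of a graph that excludes $kH$.
Geelen conjectured that such parts are perturbed circle graphs, and McCarty's
thesis~\cite{Thesis}, joint in part with Geelen and Wollan, proves a local structure theorem
in that direction. We prove from scratch the form that we need, Theorem~\ref{structure}, in
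which all but one of the pieces attached to the circle graph have cut-rank at most two.

A few of our steps parallel the Disentangling Lemma of~\cite{GKMW}. That lemma rests on two
observations: a requirement that survives two of the three ways of removing a vertex can be met
together with any other such requirement, and one of two twins can be removed in a way that
leaves the rest of the graph under control. We use the first observation, with requirements
other than the preservation of an induced subgraph, in Theorem~\ref{flat} and
Lemma~\ref{loss}. Lemma~\ref{close} loosely resembles a disentangling lemma for wires, and we borrow the second observation to separate the
copies of $H$ in Lemma~\ref{clean}. The grid theorem starts the induction.

We work with Bouchet's isotropic systems~\cite{B1,B2}, to which we add a boundary. The
representation of a vertex by four half-edges is also his; it is the fermionic encoding used
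for circle graph states in~\cite{HIPTZ}. We rely on a min-max theorem of
McCarty~\cite{Flood}. The induction in Section~\ref{sec:model} is an instance of iterative
compression~\cite{RSV}, and Lemmas~\ref{detach} and~\ref{clean} have counterparts
in~\cite{EP}. We make no attempt to estimate~$t$.

\section{Preliminaries}\label{sec:prelim}

\emph{Local complementation} at a vertex complements the subgraph induced on its neighbours. A
\emph{vertex-minor} is obtained by local complementations and vertex deletions. The
\emph{cut-rank} $\rho(X)$ is the binary rank of the adjacency matrix between $X$ and its
complement. For rank-width see~\cite{Oum}. Throughout, ``bounded'' and ``large'' are relative to
the constants already fixed.

\begin{theorem}[\cite{GKMW}]\label{grid}
For each circle graph $H$, every graph of large enough rank-width has a vertex-minor isomorphic
to $H$.
\end{theorem}

\begin{lemma}[{\cite[Lemma 5.3]{Oum}}]\label{oum}
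If $G$ is vertex-minor-minimal with rank-width at least $\theta$, then every cut of rank
$r<\theta$ has a side with at most $6^r$ vertices.
\end{lemma}

\subsection*{Systems}
Let $B$ be a set of an even number of \emph{points}, and let $V$ be a set of \emph{vertices}.
Give $\F_2^B$ the dot product, and give each $v\in V$ a copy $K_v$ of $\F_2^2$ with its nonzero
alternating form. A \emph{system} on $(B,V)$ is a subspace $L$ of
$\F_2^B\oplus\bigoplus_v K_v$ with $L=L^\perp$. We identify subsets of $B$ with vectors, and
call a vector \emph{odd} or \emph{even} according to its weight on $B$. The \emph{distance}
between two systems on $(B,V)$ is $\dim L-\dim(L\cap L')$.

A \emph{wire} is a pair of points that belongs to $L$; distinct wires are disjoint. A
\emph{code} is a system with no vertices. Its \emph{residue} is the number of points in no wire,
and it is a \emph{matching} if its residue is zero. Every code on at most six points is a
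matching.

Let $e$ be a pair of points or a nonzero element of $K_v$. Projecting $L\cap e^\perp$ onto the
remaining coordinates gives a system $L/e$. We call this \emph{gluing} the pair or
\emph{reducing} $v$. These operations commute and do not increase distances. A \emph{choice}
$T$ on $X\subseteq V$ selects a nonzero $T(v)\in K_v$ for each $v\in X$, and $L/T$ is a
\emph{reduction} of $L$. It is \emph{full} if $X=V$. A system is \emph{flat} if all its full
reductions are matchings.

A vector \emph{follows} $T$ if its coordinate at each $v\in X$ is $0$ or $T(v)$. A vector of
$L$ is \emph{null} if it follows $T$ and vanishes outside $X$. If only the zero vector is null,
then $T$ is \emph{regular}, and each vector of $L/T$ has a unique \emph{lift} in $L$ that
follows $T$. If a null vector is nonzero at $v$, then changing $T(v)$ preserves $L/T$ and lowers
the dimension of the null space by one. So every reduction comes from a regular choice.

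For a graph $G$ and bases $(s_v,t_v)$ of the $K_v$, let $L(G)$ be spanned by the
\emph{generators} $s_v+\sum_{u\in N(v)}t_u$. By~\cite{B1,B2}, a system with no points and a
regular full choice $(t_v)$ has the form $L(G)$. The graphs so obtained from one system form a
local equivalence class, and reductions correspond to vertex-minors, with reduction by $t_v$
being deletion. We say that the system \emph{contains} these vertex-minors. The distance between
$L(G)$ and $L(G')$ is the rank of the sum of the adjacency matrices. We ignore automorphisms of
the spaces $K_v$ when they do not matter.

\subsection*{Connectivity}
The \emph{rank} $\rho(X)$ of $X\subseteq V$ is $|X|$ minus the dimension of the space of
vectors of $L$ supported on $X$. For $L(G)$ this is the cut-rank, and it differs by at most $d$
between systems at distance $d$. The even subsets of $B$, modulo $B$, form a symplectic space,
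which we may split into planes and treat as extra vertices. So facts about graphs apply to all
systems. A system with $B\ne\emptyset$ is \emph{connected} if no nonempty set of vertices has
rank zero. We write $\kappa(S,S')$ for the least rank of a set that contains $S$ and avoids $S'$.

The next lemma collects standard facts; see~\cite[Section 4]{Oum} and~\cite[Section 4]{GKMW}.
For (d), complement at $v$ if $v$ is a cut vertex.

\begin{lemma}\label{facts}
Let $\rho_1,\rho_2$ be the rank functions after two different reductions of a vertex $v$.
\begin{enumerate}
\item[(a)] If $v\notin X\cup Y$, then $\rho_1(X)+\rho_2(Y)+1$ is at least each of
$\rho(X\cap Y)+\rho(X\cup Y\cup\{v\})$ and $\rho(X-Y)+\rho(Y-X)$.
\item[(b)] If $v\in Y-X$, then $\rho_1(X)+\rho(Y)\ge\rho_1(X\cap Y)+\rho(X\cup Y)$.
\item[(c)] If $v\notin S\cup S'$, at least two of the three reductions of $v$ preserve
$\kappa(S,S')$.
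\item[(d)] Some reduction of $v$ leaves the rest of its component connected.
\end{enumerate}
\end{lemma}

The following proof adapts arguments from~\cite{GGRW,Oum}.

\begin{lemma}\label{shrink}
If $|Y|\ge4^{\rho(Y)}$, then some reduction of a vertex of $Y$ preserves $\kappa(S,S')$ for all
disjoint sets $S,S'$ outside $Y$.
\end{lemma}
\begin{proof}
We use induction on $r=\rho(Y)$, the case $r=0$ being clear. Fix $v\in Y$ and suppose that two
of its reductions fail. For $i=1,2$ there is a set $X$, separating some $S$ from some $S'$, with
$\rho_i(X)<\kappa(S,S')\le\rho(X\cup Y)$. Applying Lemma~\ref{facts}(b) to $X$ and to its
complement, we partition $Y-v$ into two sets with $\rho_i<r$. Let $Q,Q'$ be opposite cells in
the common refinement of the two partitions. By Lemma~\ref{facts}(a), one of $Q$ and $Y-Q'$ has
rank less than $r$. So either all four cells have rank less than $r$, or $Y$ is the union of two
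sets of rank less than $r$. One of these sets has at least $4^{r-1}$ vertices, and induction
applies to it.
\end{proof}

If the systems $N$ and $N'$ both have a copy of a set $D$ of points, then $N\circ N'$ denotes
the result of gluing the two copies together.

\begin{lemma}\label{factor}
Let $N$ have points $B\cup D$, and let $N^0$ be the space of its vectors that vanish on $D$. If
a system $L$ with points $B$ contains $N^0$, then $L=N\circ N'$ for some system $N'$ with
points $D$.
\end{lemma}
\begin{proof}
Let $D_0$ be the space of vectors of $N$ supported on $D$. Then $N$ is the graph of an isometry
from $(N^0)^\perp/N^0$ to $D_0^\perp/D_0$. Transport $L/N^0$ along this isometry.
\end{proof}

\subsection*{Extensions}
Suppose that $L=L^+/t$, where $t\in K_x$ is a regular choice. The \emph{signature} of $x$ is the
functional $\sigma$ on $L$ for which $y+\sigma(y)t\in L^+$. There is an even vector $u$ with
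$\sigma=\ip{u}{\cdot}$ such that $L^+$ is spanned by these vectors and $s+u$, where $s\ne t$ is
a nonzero element of $K_x$. Conversely, each even $u$ defines such an \emph{extension}, and it
depends only on $\sigma$. Two systems at distance one are reductions of a common extension, and
perturbations compose additively~\cite{EP}. So graphs whose systems are at distance $d$ are
$d$-perturbations of each other, and the converse theorem of~\cite{EP} gives:
\begin{equation}\label{pert}
\text{if $L'$ is within distance $d$ of $L$ and contains $(d+1)H$, then $L$ contains $H$.}
\end{equation}

For odd $u$, the \emph{opening} $L^u$ has two new points $a,a'$ and is spanned by $u+a$ and the
vectors $y+\ip uy(a+a')$ with $y\in L$. Gluing $a$ to $a'$ recovers $L$, and turns
$\ip u\cdot$ into the value on the glued pair.

A \emph{$4$-node} is the extension of two wires by one point from each. Its three reductions are
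the three matchings on four points. If $L^+$ contains $t+b+b'$, with $0\ne t\in K_x$ and points
$b,b'$, then for the other reductions of $x$ the signature is $b+b'$. So $L^+$ arises by gluing
a $4$-node with vertex $x$ to such a reduction; we call this \emph{peeling} $x$.

Let $T$ be a regular full choice. A wire of $L/T$ is \emph{odd} for a functional that is nonzero
on its lift, and is \emph{odd at $v$} if its lift is nonzero at $v$.

\begin{lemma}\label{change}
Suppose that $k$ wires of $L/T$ are odd at $v$, and that $T'$ differs from $T$ only at $v$. Then
the lifts of the other wires follow $T'$. If $k\ge1$, then $T'$ is regular and the residue does
not fall. If $k\ge3$, the residue rises by $2k$. If $L/T$ is a matching and $k\le2$, then
$L/T'$ is a matching.
\end{lemma}
\begin{proof}
Let $\sigma$ be the signature of $v$ on $L/T$. If $\sigma=0$, the code is unchanged. Otherwise
$T'$ is regular, and $L/T'$ consists of $\ker\sigma$ and a coset whose members meet each odd
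wire in one point. For $k\ge3$ this coset contains no wire. For $k=2$ it contains at most two,
and exactly two if $L/T$ is a matching. For $k=1$ it contains at most one, since the sum of two
would yield a second odd wire. In a matching $k$ is even.
\end{proof}

\begin{lemma}\label{flatext}
Let $L$ be flat. For even $u$, the extension by $u$ is flat if and only if no regular full
choice has more than two odd wires for $\ip u\cdot$. For odd $u$, the opening $L^u$ is flat if
and only if no regular full choice has more than one.
\end{lemma}
\begin{proof}
It suffices to consider choices on $V$ that are regular for the new system. If such a choice is
not regular for $L$, then $x$ becomes isolated, or $a+a'$ becomes a wire, and we get a matching.
Otherwise we are extending or opening a matching. Apply Lemma~\ref{change}, or the same
computation for an opening.
\end{proof}

In particular, in a flat system at most two wires are odd at any one vertex.

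\section{Networks}

In this section we develop the graph-theoretic description of flat systems.

A \emph{network} for $L$ is a collection of systems, called \emph{nodes}, from whose direct sum
$L$ is obtained by gluing. Its graph has the nodes as vertices and the glued pairs as edges. The
points of $L$ are edges to one more vertex, the \emph{sink}. A wire inside a node can be removed
and treated as part of an edge. An \emph{assignment} selects a vector from each node, with
agreement along the edges; the vectors of $L$ are the restrictions of assignments. If every
node has at most six points, then $L$ is flat.

A \emph{triangle} is a set of three vertices that has rank two and supports a vector that is
nonzero at all three.

\begin{lemma}\label{triangle}
If $\rho(X)=2$ and $X$ is not the union of two sets of rank at most one, then some reduction of
all but three vertices of $X$ leaves a triangle.
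\end{lemma}
\begin{proof}
Take a graph for the system, and let the \emph{type} of a vertex of $X$ be its neighbourhood
outside $X$. If all three nonzero types occur, keep one vertex of each. Otherwise two nonzero
types occur. If a vertex of one type has both a neighbour and a non-neighbour of the other, keep
these three. If a component of the vertices of type zero has neighbours of both types, then
complement along a shortest connecting path to get a vertex of type zero with a neighbour of
each type, and keep these three. In the remaining case $X$ splits into two sets of rank one.
\end{proof}

On six points, a nonzero even set is a pair up to complementation. So in a system on six points
with no wire we can peel $x$ whenever $x$ is not isolated and the other vertices have rank at
most two. Repeated peeling shows that a system with no wire on six points and two vertices is a
pair of adjacent $4$-nodes. It also shows that one whose vertices form a triangle is a $3$-cycle
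of $4$-nodes, which reduces to all fifteen matchings.

Call a node \emph{normal} if it is connected, has no wire, and has either four points, or six
points and a vertex set that is not the union of two sets of rank one. By
Lemmas~\ref{facts}(c) and~\ref{triangle}, a normal node reduces to every matching on its points.
A network for a connected system, with at most six points in each node, can be made normal node
by node: remove the wires, and split a node whose vertex set is the union of two sets of rank
one into two adjacent nodes with four points. The resulting graph has no cut of size two.

Thus, in a normal network, every decomposition of the edges into trails is realized by a full
choice. The choice can be taken regular if no trail is closed. Closed trails can always be
spliced into the others, so any edge-disjoint trails between points extend to such a
decomposition.

\subsection*{Regions}
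Subdivide every edge by a node consisting of one wire. A \emph{region} $Z$ is a set of nodes,
subdividing nodes included, and its \emph{order} is $|\delta(Z)|$. A region is itself a system
with points $\delta(Z)$, and so is its \emph{outside}. A functional on $L$ is \emph{carried} by
$Z$ if, on assignments, it equals $\ip u\cdot$ for a vector $u$ in the coordinates of $Z$.

If $L$ has points, all regions are called \emph{small}. Otherwise we will have a
\emph{scaffold}: a large number $m$ of edge-disjoint connected subgraphs, called \emph{lines},
every two of which share a node. We then consider only regions of order much less than $m$, and
call a region \emph{small} if it misses some line. A small region $Z$ meets at most
$|\delta(Z)|$ lines, so a union of boundedly many small regions of bounded order is small.

Let $r(Z)$ be the least order of a small region containing $Z$. This function is submodular. A
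region is \emph{tight} if its order is $r(Z)$. The unique maximal region containing $Z$ and of
order $r(Z)$ is its \emph{closure}. When there is a sink, Menger's theorem links the edges
leaving a tight region to the sink by edge-disjoint paths.

Suppose that we have a family of \emph{items}, each with some small regions called its
\emph{covers}. The \emph{cost} of an item over a closed region $Y$ is the least value of
$r(Y\cup A)-r(Y)$ for a cover $A$. Costs do not increase as $Y$ grows.

\begin{lemma}\label{petals}
Suppose that all costs over $Y$ are at most $a$, where $a\ge1$, and let $q\ge1$. Then either
\begin{enumerate}
\item[(i)] all costs are less than $a$ over some closed region $Y'\supseteq Y$ of order at most
$(a+1)|\delta(Y)|+aq$, or
\item[(ii)] there are $q$ items of cost $a$ with covers $A_i\subseteq Y\cup Z_i$, where
$Y,Z_1,\dots,Z_q$ are disjoint and pairwise non-adjacent, each $Z_i$ has order $a$, and
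$Y\cup Z_1\cup\dots\cup Z_q$ is tight.
\end{enumerate}
\end{lemma}
\begin{proof}
Repeatedly choose an item of cost $a$ over the current closure, and add a cover $A_i$ that is
optimal over $Y$. If this stops within $q+|\delta(Y)|$ steps, then (i) holds. Otherwise, by
submodularity, any $j$ of the $A_i$ raise $r(Y)$ by exactly $aj$. Let $Y_i$ be the closure of
$Y\cup A_i$ and let $Z_i=Y_i-Y$. The identity
\[|\delta(Y_i)|+|\delta(Y_j)|=|\delta(Y_i\cap Y_j)|+|\delta(Y_i\cup Y_j)|+2e(Y_i-Y_j,Y_j-Y_i)\]
shows that $Y_i\cap Y_j=Y$ and that $Z_i,Z_j$ are non-adjacent. Discard the at most
$|\delta(Y)|$ sets $Z_i$ that are adjacent to $Y$.
\end{proof}

We call the $Z_i$ \emph{petals}. If all covers have bounded order, we can iterate the lemma
starting from a tight region $Y_0$ of bounded order. We find a closed region $Y\supseteq Y_0$ of
bounded order that either contains a cover of every item or has $q$ petals. In the latter case
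a connected cover $A_i$ lies inside $Z_i$, and $Y_0\cup Z_1\cup\dots\cup Z_q$ is tight by
submodularity.

\subsection*{Signatures}
A node is \emph{balanced} for $\sigma$ if $\sigma$ vanishes on those vectors of the node that
are zero on its points. If all nodes are balanced, then $\sigma$ is the sum of the values on
some set of edges.

\begin{theorem}[{\cite[Theorem 2.1]{Flood}}]\label{flood}
Let $F$ be an Eulerian graph with a vertex $b$ and a set $\Sigma$ of edges. Over all
decompositions of $F$ into $\deg(b)/2$ trails from $b$ to $b$, the largest number of trails with
an odd number of edges in $\Sigma$ equals the minimum of
\[|\Sigma'\cap E(X)|+\textstyle\sum_Z\bigl(\tfrac12|\delta(Z)|-\epsilon_Z\bigr).\]
Here $\Sigma'$ differs from $\Sigma$ by a cut, $X$ contains $b$, and $Z$ ranges over the
components of $F-X$. The term $\epsilon_Z\in\{0,1\}$ is the parity of
$|\Sigma'\cap(E(Z)\cup\delta(Z))|+\frac12|\delta(Z)|$.
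\end{theorem}

\begin{lemma}\label{near}
For all $s$ and $k$ there is an integer $c$ with the following property. Let $L$ be a connected
system with points $B\neq\emptyset$. Suppose that $L$ has a network that is normal, except
perhaps for one node with no vertices and at most $s$ points. Then each functional $\sigma$ with
$\sigma(B)=0$ is carried by a region of order at most $c$, or has at least $k$ odd wires for
some regular full choice.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{petals} to the unbalanced nodes, starting from the closure of the exceptional
node. If there are $k$ petals, link $Y$ and the petals to the sink. On each petal $\sigma$ is
nonzero, so by Lemma~\ref{facts}(c) the petal has a regular reduction with an odd wire. This
gives $k$ odd wires.

Otherwise all nodes outside a region $Y$ of bounded order are balanced. Merge $Y$ with the sink
and apply Theorem~\ref{flood}. Each component $Z$ contributes at least $|\delta(Z)|/4$, so if the
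minimum is less than $k+4|\delta(Y)|$, then $\sigma$ is carried by a region of bounded order.
Otherwise realize an optimal decomposition, and reduce $Y$ regularly. At most $|\delta(Y)|$
trails meet $Y$. The null space has dimension at most $|\delta(Y)|$, and each change made to
remove it disturbs at most three further trails. So $k$ odd wires remain.
\end{proof}

\section{Flat systems}

This section is devoted to the converse of an observation made above.

\begin{theorem}\label{flat}
Every flat system has a network in which each node has at most six points.
\end{theorem}
\begin{proof}
Let $L^+$ be a counterexample with as few vertices as possible. It is connected and has a
vertex.

\begin{claim}\label{c1}
Every set of at least two vertices has rank at least two.
\end{claim}
\begin{proof}
If $X$ has rank one, reduce all but one vertex $v$ of $X$, keeping the rank. The result has a
network. We recover $L^+$ by substituting $X$ for $v$, and this can be done inside the node
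containing $v$.
\end{proof}

\begin{claim}\label{c2}
Every set of at least four vertices has rank at least three.
\end{claim}
\begin{proof}
Otherwise take a maximal such set $X$ of rank two, and reduce it to a triangle $\Delta$ by
Lemma~\ref{triangle}. Call the result $L'$. No larger set in $L'$ that contains $\Delta$ has
rank at most two. By submodularity, it follows that $L'$ is connected and satisfies
Claim~\ref{c1}. Take a normal network for $L'$.

Suppose that a node with vertex set $N\not\subseteq\Delta$ meets $\Delta$. It has six points,
and $N\cap\Delta$ is a single vertex $a$, as otherwise $N\cup\Delta$ has rank at most two. Since
$\rho(N-a)+\rho(\Delta-a)\le4$, we can peel $a$ from this node. So we may assume that the
vertices of $\Delta$ form three $4$-nodes.

The vector supported on $\Delta$ comes from an assignment that uses two half-edges at each of
these nodes and is constant on each component of the rest of the graph. We may take it to be
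zero on the component $R$ of the sink. If $R$ is the only component, the three nodes form a
cycle. Otherwise $|\delta(R)|\ge8$, by maximality. As only twelve half-edges are available,
there is just one other component, it has four edges to $\Delta$, and no edge has both ends in
$\Delta$. Then the assignment uses at most four half-edges at $\Delta$ rather than six, a
contradiction.

So $\Delta$ spans a region of order six. The systems $L'$ and $L^+$ have the same vectors
vanishing on $\Delta$ and on $X$ respectively. By Lemma~\ref{factor}, we can replace this region
by a single node with vertex set $X$.
\end{proof}

Reduce a vertex $x$ to get a system $L$, and let $\sigma$ be the signature of $x$. By
Claim~\ref{c1}, $L$ is connected. Choose a normal network for $L$ with as few unbalanced nodes
as possible.

\begin{claim}
Every node is balanced.
\end{claim}
\begin{proof}
Let $Y$ be unbalanced. Consider any odd vector $u$, in the coordinates of $Y$, that represents
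$\sigma$ on the vectors of $Y$ that vanish on its points. If $Y^u$ were flat, it would have a
network, all of whose nodes are balanced, and this would improve our choice. So $Y$ has six
points, and for every such $u$ some regular full choice on $Y$ has three odd wires.

Since $Y$ has rank two and is unbalanced, it has at least three vertices. By Claim~\ref{c2},
$\kappa(Y\cup\{x\},B)\ge3$ in $L^+$, and $\kappa(Y,B)=2$ in $L$. Each of these conditions
survives two of the three reductions of any other vertex. So some choice $T$ on all the other
vertices preserves both. We take $T$ regular for $L^+$. It is then regular for $L$, since $x$ is
not isolated in $L^+/T$.

By the second condition, $L/T$ consists of $Y$, with its six points linked to $B$, together with
some wires. By the first condition, one of those wires is odd. On the summand $Y$, the
functional $\sigma$ is represented by some vector $u$. If $u$ is odd, we get three more odd
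wires. If $u$ is even, then two of the wires outside $Y$ are odd, and applying the first
paragraph to $u$ plus one point gives two more. Both cases contradict Lemma~\ref{flatext}.
\end{proof}

So $\sigma$ is given by an even set of edges, and by Lemma~\ref{flatext} the minimum in
Theorem~\ref{flood} is at most two. A component contributes one only if it has order four and
carries an odd number of edges of $\Sigma'$. It contributes two only if it has order at most
six. Hence there are two possibilities. If $\sigma$ is carried by a region of order at most six,
then the extension of that region is a node. Otherwise $\sigma$ is carried by two regions of
order at most four, with an odd vector on each. In that case we open both, and attach $x$ as a
$4$-node on the four new points. Either way $L^+$ has a network, a contradiction.
\end{proof}

\section{Systems of small residue}

We now prove an approximate version of flatness.

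\begin{theorem}\label{residue}
For each $s$ there is an integer $p$ such that, if every full reduction of $L$ has residue less
than $s$, then $L$ is within distance $p$ of a flat system.
\end{theorem}

The proof grows a network, and sometimes has to discard a region that contains many vertices.
Progress is therefore measured as follows. A set $I$ of vertices is \emph{$c$-free} if
$|I\cap X|\le\rho(X)$ for every set $X$ of vertices of rank at most $c$. Equivalently,
$\kappa(I',B)=|I'|$ for all $I'\subseteq I$ of size at most $c+1$.

\begin{lemma}\label{loss}
For each $c$ there is an integer $\ell$ such that, if $I$ is $c$-free and $\rho(Y)\le c$, then
some reduction of all of $Y$ has a $c$-free set of size at least $|I|-\ell$.
\end{lemma}
\begin{proof}
Discard the at most $c$ elements of $I\cap Y$. By Lemma~\ref{shrink} we may assume that
$|Y|<4^c$. So it suffices to reduce one vertex $v\notin I$ with bounded loss. Call $X$
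\emph{overfull} for the $i$th reduction of $v$ if $\rho_i(X)\le c$ and $|I\cap X|>\rho_i(X)$.

Suppose that two reductions have overfull sets $X_1,X_2$, each with more than $2c$ elements of
$I$. Then $X_1\cup X_2\cup\{v\}$ has rank more than $c$. By Lemma~\ref{facts}(a), both
$X_1\cap X_2$ and one of the two differences have rank at most $c$, which is a contradiction. So
for two of the reductions, say the first and second, every overfull set has at most $2c$
elements of $I$.

Up to $2c+1$ times, take a set that is overfull for the first reduction and the current $I$, and
discard its elements from $I$. If this process stops early, we are done. Otherwise we claim that
the second reduction works. If $X_2$ is still overfull for it, then $X_2$ misses the elements
discarded for one of our sets $X_1$. Hence $\rho(X_1-X_2)>\rho_1(X_1)$ and
$\rho(X_2-X_1)>\rho_2(X_2)$, contrary to Lemma~\ref{facts}(a).
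\end{proof}

\begin{proof}[Proof of Theorem~\ref{residue}]
We may assume that $B\ne\emptyset$ and $s\ge8$. A \emph{stage} is a connected regular reduction
of $L$, together with a network that is normal except for one node, the \emph{core}, which has
no vertices and fewer than $s$ points. Any full reduction gives a stage. By Lemma~\ref{near} and
Lemma~\ref{change}, there is an integer $d=d(s)$ such that, at any stage, the signature
$\sigma_x$ of each reduced vertex $x$ is carried by a region of order at most $d$.

Let $c$ bound the orders of the regions that arise when Lemma~\ref{petals} is iterated with
$q=2s$ and covers of order at most $d$, starting from order less than $s$. Choose a stage and a
$c$-free set $I$ in it, first with $|I|$ maximum, and then with as many vertices as possible.

Call a reduced vertex $x$ \emph{simple over} a region $Y$ if either $Y$ carries $\sigma_x$, or
$\sigma_x$ is represented by $u+u'$ as follows. The vector $u$ lies on $Y$, and $u'$ is an odd
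vector on a connected region $Z_x$, disjoint from $Y$ and of order at most $d$, whose opening by
$u'$ is flat.

\setcounter{theorem}{1}\setcounter{claim}{0}
\begin{claim}
There is a closed region $Y_1$, containing the core and of order at most $c$, such that every
reduced vertex is simple over a subset of $Y_1$.
\end{claim}
\begin{proof}
Iterate Lemma~\ref{petals} from the closure of the core. The items are the reduced vertices, and
their covers are the regions of order at most $d$ that carry their signatures. Before each step,
set aside the items that are simple over the current region $Y$. We must rule out $2s$ petals.

Suppose that $x_i$ has petal $Z_i$, and write its signature as $u_i+u_i'$, with $u_i$ on $Y$ and
$u_i'$ on $Z_i$. As the cost is positive, $u_i'$ is a nonzero functional on $Z_i$. Reduce $Z_i$
regularly with as many odd wires as possible, and call these wires \emph{private} to $x_i$. If
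there is just one, then only one component of $Z_i$ is involved, and $x_i$ is simple by
Lemma~\ref{flatext}. If there are two and $u_i$ is zero as a functional on $Y$, then the
extension of $Z_i$ by $x_i$ is flat, and Theorem~\ref{flat} gives a stage with more vertices. So
each $x_i$ has at least three private wires, or has two and $u_i$ is nonzero.

Keep $s$ vertices $x_i$ of the same kind, restore them, and link $Y$ and the petals to the sink.
If $t_i$ is the choice previously made at $x_i$, the system now contains $w+t_i$ for each private
wire $w$ of $x_i$. In the first case, reduce $Y$ regularly and reduce each $x_i$ by an element
other than $t_i$. As in Lemma~\ref{change}, no point of a private wire then lies in a wire.

In the second case, the four private points of $x_i$ form a vector of the system, so we may take
their even subsets as one of the extra vertices $Q_i$ of the boundary. The component of $Q_i$
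contains $x_i$. Since $u_i$ is nonzero and $Y$ is connected, it also contains a second extra
vertex. Reduce all remaining vertices using Lemma~\ref{facts}(d). Then no $Q_i$ is isolated, so
again no private point lies in a wire. In both cases the residue is at least $s$, a
contradiction.
\end{proof}

Apply Lemma~\ref{petals} to the regions $Z_x$, starting from $Y_1$ and asking for a very large
number of petals. Suppose first that a region $Y$ of bounded order contains $Y_1$ and all the
$Z_x$. Then $Y$ carries every signature. So $L$ contains those vectors of the outside $N$ of $Y$
that vanish on $\delta(Y)$, and $L=N\circ N'$ by Lemma~\ref{factor}. Pair up $\delta(Y)$, and
replace $N'$ by the direct sum of that matching and the system obtained from $N'$ by gluing
those pairs. This gives a flat system within distance $|\delta(Y)|$ of $L$, as required.

So suppose that there are many petals, each containing a region $Z_x$. Replace each of these
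regions by a network for its opening, with the two new points glued into an edge $e_x$. Now
$\sigma_x$ is the sum of the value on $e_x$ and an odd vector on $Y_1$. By tightness, the edges
$e_x$ lie on edge-disjoint trails from the sink to itself, which also avoid a linkage from $Y_1$
to the sink.

Reduce $Y_1$ regularly by Lemma~\ref{loss}. We obtain a code $C$ on $\delta(Y_1)$, and a
$c$-free set $I_1$ with $|I_1|\ge|I|-\ell$. Call the current system $L_1$. Keep many vertices $x$
whose odd vectors induce the same functional $\ip u\cdot$ on $C$. The opening $C^u$ is a direct
summand of a full reduction of $L$: use the linkages, and change the choice at one such $x$. So
$C^u$ has residue less than $s$.

Replace $C$ by $C^u$, with its new points glued into an edge $e_0$. Each $\sigma_x$ is now the
sum of the values on $e_0$ and $e_x$. Insert the vertices $x$ as $4$-nodes joining $e_x$ to
$e_0$, in some order along $e_0$. The resulting system and the reduction of $L$ in which these
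vertices are restored have the same signatures. So they differ only in the adjacencies among the
inserted vertices, and reversing the order along $e_0$ changes all those adjacencies. By
Ramsey's theorem, the two systems agree for a large set $X$ of the vertices, in one of the two
orders. Remove the wires of $C^u$ and reduce any components of rank zero. We have a new stage
$L_2$, in which $X$ lies along a path.

There is a bound $c'$ such that each set $A$ of vertices of rank at most $c$ in $L_2$ lies in a
closed region that contains the core and has order at most $c'$. Indeed, otherwise
Lemma~\ref{petals} gives $c+1$ petals that meet $A$. Each reduces to wires and a $4$-node whose
vertex is in $A$, and linking these to the sink shows that $\rho(A)>c$. Such a region contains at
most $c'$ vertices of $X$, because of the trails through the edges $e_x$.

Choose $I_2\subseteq X$ of size $\ell+1$, with more than $c'$ other vertices of $X$ before,
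between, and after its elements. Let $A$ be as above, and let $z$ be a vector supported on $A$.
An assignment for $z$ is zero outside the region. Along the path, its value changes exactly at
those $x\in X$ where $z$ does not follow the old choice. Each element of $I_2$ has nodes outside
the region on both sides of it, nearer than any other element of $I_2$. So the set of these
changes cannot be a nonempty subset of $I_2$. Counting dimensions gives
\[\rho_{L_2}(A)\ge\rho_{L_1}(A-X)+|A\cap I_2|.\]
Hence $I_1\cup I_2$ is $c$-free in $L_2$, contrary to the choice of $I$.
\end{proof}
\setcounter{theorem}{2}

\section{Rich systems}

The \emph{label} of a pair of points in a code $C$ is its class modulo $C$. A family of disjoint
pairs is a \emph{$(j,D)$-family} if it consists of $j$ classes of $D$ pairs, where the pairs in a
class have the same label and the $j$ labels are linearly independent. A system is
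\emph{$t$-rich} if a code with a $(t,t)$-family can be obtained from it by reducing and gluing.
We show that a rich system yields all small graphs, and that any other system is nearly flat.

We use two operations on a family of disjoint pairs. Gluing one of the pairs replaces the other
labels by their images modulo its label. For the second operation, fix pairs whose labels form a
basis for the labels of the family, and arrange some of the other pairs into disjoint sequences.
\emph{Merge} each sequence by gluing a point of each pair to a point of the next. The two free
points then form a pair whose label is the sum of the old labels. No new dependencies arise. To
see this, consider a vector of $C$ that gives one. The pairs that it meets in one point define a
linear functional on the labels. This functional vanishes on the basis, and so is zero. Hence the
vector is a union of old pairs.

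\begin{lemma}\label{universal}
If $L$ is $t$-rich, then we can glue wires and at most $|B|/2$ $4$-nodes to $L$ to get a system
with no points that contains every graph on $t$ vertices.
\end{lemma}
\begin{proof}
By merging, obtain disjoint pairs with labels $\mu_i$ and $\mu_i+\mu_j$ for $1\le i<j\le t$,
where the $\mu_i$ are independent. Pair up the other points arbitrarily. Attach a $4$-node to
each pair, and join the remaining points of these nodes in a cycle. Let $t_v$ be the choice at a
new vertex $v$ that glues its pair. A sum of vectors $t_v$ lies in the new system exactly when
the corresponding labels sum to zero.

Let $v_i$ and $v_{ij}$ be the vertices for our pairs. The choice $(t_{v_i})$ is regular, so it
extends to a regular full choice. In the corresponding graph, the neighbours of $v_{ij}$ are
exactly $v_i$ and $v_j$. Complementing at $v_{ij}$ toggles the edge $v_iv_j$.
\end{proof}

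\begin{lemma}\label{defect}
For each $t$ there is an integer $d$ such that every code that is not $t$-rich is within
distance $d$ of a matching.
\end{lemma}
\begin{proof}
Let $M$ be a matching closest to the code $C$, and suppose that the distance is large. It equals
the dimension of the span of the labels of the pairs of $M$. Choose pairs $b_i$ whose labels
$e_i$ form a basis. Form the matrix whose columns give the labels of the other pairs in this
basis. For each row $i$ there is a vector $y_i\in C$ that is odd on $b_i$ and on the pairs with
a one in that row, and even on all other pairs.

No vector of $C$ is odd on exactly two pairs, since re-pairing those four points would enlarge
$C\cap M$. So the rows are distinct and the matrix has large rank. By~\cite[Theorem 2.3]{DOOV},
after permuting rows and columns it has a large submatrix that is an identity matrix, the
complement of one, or a full triangular matrix.

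Say that a set $R$ of rows is \emph{served} by a collection of disjoint sets of columns if, for
each $i\in R$, one of the sets sums to $e_i$ on $R$. Suppose that $t^2$ rows are served twice,
using disjoint columns. Split them into $t$ groups. For consecutive rows $i,j$ of a group, merge
a set serving $i$ with a set serving $j$. Then glue the merged pairs, and glue the pairs $b_i$
with $i\notin R$. The remaining $b_i$ form a $(t,t)$-family. So this does not occur.

In a triangular matrix, every fourth row is served twice. So our submatrix is an identity matrix
or its complement, and half of its rows are served once. If those rows have large rank on the
remaining columns, then a second application of~\cite{DOOV} serves many of them again. So many
of them agree on the remaining columns. For any two of these, $y_i+y_j$ is odd on exactly
$b_i,c_i,b_j,c_j$, where $c_i$ is the diagonal column of row $i$.

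Number the four points of each block $b_i\cup c_i$ in the same way. By Ramsey's theorem, there
are three rows $1,2,3$ such that $y_i$ restricts on block $j$ to $\alpha$, $\beta$, or $\gamma$
according as $i<j$, $i=j$, or $i>j$. On the three blocks, $y_1+y_2$ and $y_2+y_3$ restrict to
$(\beta+\gamma,\alpha+\beta,0)$ and $(0,\beta+\gamma,\alpha+\beta)$. These two vectors are
orthogonal, so the pairs $\alpha+\beta$ and $\beta+\gamma$ are equal or complementary. Re-pair
the three blocks accordingly. Both vectors become unions of pairs. A vector of $C\cap M$ is
orthogonal to both, so it contains exactly one of $b_i,c_i$ either for all three $i$ or for none.
Thus $C\cap M$ loses at most one dimension and gains two, a contradiction.
\end{proof}

The next lemma lets us create residue while keeping most of a prescribed set of wires.

\begin{lemma}\label{close}
Let $s\ge8$, and let $T$ be a regular full choice for which fewer than $s$ wires are odd at each
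vertex. If some full reduction has residue at least $s$, then there is a regular full choice
$T'$, with residue at least $s$, that is followed by the lifts of all but at most $3s$ wires of
$L/T$.
\end{lemma}
\begin{proof}
Among the choices with residue at least $s$, let $T'$ differ from $T$ on a smallest set $X$ of
vertices. We may assume that $X\ne\emptyset$. No null vector is nonzero on $X$, by minimality, so
$T'$ is regular. By Lemma~\ref{change} and minimality, no wire of $L/T'$ is odd at a vertex of
$X$. So these wires are wires of $L/T$, with the same lifts. It now suffices to show that $L/T'$
has residue less than $5s$.

Change $T'$ back at one vertex $v\in X$ to get $T''$. This choice has residue less than $s$, and
it is regular since the code has changed. It suffices to show that fewer than $2s$ of its wires
are odd at $v$. Suppose not. If no wire of $L/T''$ is odd at a vertex of $X-v$, then these are
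wires of $L/T$ with the same lifts, contrary to hypothesis. So some wire is odd at a vertex
$u\in X-v$. Fewer than $s$ wires are odd at $u$, as otherwise changing $T''$ back at $u$
contradicts minimality. After that change, at least $s$ wires are still odd at $v$. So changing
$T'$ back at $u$ alone leaves residue at least $s$, a contradiction.
\end{proof}

\begin{theorem}\label{nearflat}
For each $t$ there is an integer $p(t)$ such that every system that is not $t$-rich is within
distance $p(t)$ of a flat system.
\end{theorem}
\begin{proof}
Take $d$ from Lemma~\ref{defect}. Put $D_t=t$, and for $j<t$ put $s_j=2^{d+2t+3}D_{j+1}$ and
$D_j=2D_{j+1}+3s_j$. Choose $j<t$ maximum such that $L/T$ has a $(j,D_j)$-family for some
regular full choice $T$.

To each pair $w$ of the family we associate a vector $z_w$ that follows $T$ and restricts to $w$
on $B$. We do this so that $z_w+z_{w'}\in L$ within each class, and so that at each vertex at
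most half of the vectors of a class are nonzero. This is possible because we may add $T(v)$ to
all the vectors of a class. Let $Z$ be spanned by one $z_w$ from each class, and let
$\tL=(L\cap Z^\perp)+Z$. This system is within distance $j$ of $L$ and contains every $z_w$.
Since the labels are independent, $T$ is regular for $\tL$.

If all full reductions of $\tL$ have residue less than $s_j$, then we are done by
Theorem~\ref{residue}. Otherwise there is a choice $T'$, regular for $\tL$ and with residue at
least $s_j$, that is followed by at least $D_{j+1}$ of the vectors $z_w$ in each class. Indeed,
if $s_j$ wires of $\tL/T$ are odd at some vertex, then change $T$ there; otherwise apply
Lemma~\ref{close}.

Let $C=L/T'$ and $\tilde C=\tL/T'$. The surviving pairs of a class have the same label in $C$.
These labels are independent. Otherwise some vector of $L$ that follows $T'$ agrees on $B$ with a
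sum of vectors $z_w$ from distinct classes. That vector lies in $\tL$, so by regularity it equals
the sum, contrary to the independence of the labels in $L/T$.

By Lemma~\ref{defect}, $\tilde C$ is within distance $d+t$ of a matching $M$, which we may take
to contain the wires of $\tilde C$. At least $s_j/2$ pairs of $M$ lie outside $\tilde C$, and
$D_{j+1}$ of them are congruent modulo $M\cap\tilde C\cap C$. Let $w$ be one of these. If $w$
plus a sum of surviving pairs were in $C$, then its lift would be orthogonal to the surviving
$z_w$, and so $w$ would be in $\tilde C$. Hence $C$ has a $(j+1,D_{j+1})$-family, a
contradiction.
\end{proof}

\section{Building a model}\label{sec:model}

A \emph{$\theta$-seed} in a graph $G$ is a set $U$ such that $G[U]$ is a circle graph that is
vertex-minor-minimal with rank-width at least $\theta$. Seeds exist for every $\theta$, as circle
graphs have unbounded rank-width. A \emph{model} of $G$ is a system $\tL=L_0\oplus L_1$ on
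$V(G)$, together with a normal network for the connected system $L_1$, such that neither $L_0$
nor any node contains more than half of $U$.

We always take $\theta$ large compared with the distance from $\tL$ to $L(G)$. By
Lemma~\ref{oum}, a set of bounded rank then contains either boundedly many vertices of $U$ or all
but boundedly many. In particular, $L_0$ and each node contain boundedly many.

Write $\tL=L(J)$ for a graph $J$. Deleting all vertices turns each node into two or three wires,
its \emph{passages}.

\begin{lemma}\label{tour}
The passages link the edges of the network into a single closed trail, the \emph{tour}. Each
vertex of $L_1$ has zero or two passages of its node as \emph{ends}, and vertices in different
nodes are adjacent in $J$ exactly when their ends alternate on the tour.
\end{lemma}
\begin{proof}
A closed trail of passages gives an assignment whose vector follows $(t_v)$ and is therefore
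zero. As nodes have no wires, the assignment is constant, so the trail uses every edge. An
assignment for the generator of $v$ is a union of passages at every other node. So it is a union
of arcs of the tour, bounded by an even set of passages at the node of $v$; these are the ends of
$v$. By orthogonality within that node, the lift of a passage is nonzero at $v$ exactly when the
passage is an end of $v$. So the coefficient of $t_u$ in the generator of $v$ counts the ends of
$u$ on those arcs.
\end{proof}

\begin{lemma}\label{scaffold}
For $\theta$ large in terms of $m$, we can choose $J$ so that there are vertices $q_*$ and
$q_{ij}$, for $1\le i,j\le m$, that belong to $U$, lie in distinct nodes, and satisfy the
following.
\begin{enumerate}
\item[(a)] The vertex $q_*$ is adjacent to every $q_{ij}$.
\item[(b)] The tour has disjoint arcs $A_1,\dots,A_m,B_1,\dots,B_m$ such that $q_{ij}$ has its
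ends in $A_i$ and $B_j$.
\item[(c)] The generators of the $q_{ij}$ are congruent modulo $L(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the circle graph with many chords $p_i$ that cut off disjoint arcs, and a chord $p_{ij}$
joining each two of these arcs. The reduction of $\tL$ to $U$ has large rank-width. So by
Theorem~\ref{grid} we may assume that this graph is induced in $J$ on vertices of $U$. It lies in
$L_1$, and by Ramsey's theorem we may assume that its vertices lie in distinct nodes.

On the tour, the $p_i$ do not cross. None of them separates two others, since $p_{ij}$ crosses
only $p_i$ and $p_j$. So they again cut off disjoint arcs, and $p_{ij}$ joins the $i$th arc to
the $j$th. Let $q_*$ be a chord $p_{ij}$ with many arcs on each side. Apply the bipartite Ramsey
theorem to the chords that join its two sides to obtain (c).
\end{proof}

The lines $A_i\cup B_i$ form a scaffold. A region of bounded order is small exactly when it
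contains boundedly many vertices of $U$, since each line meets many of them.

\begin{lemma}\label{route}
Let $Y$ be a tight region of bounded order in a network with a large scaffold, and suppose that
the outside of $Y$ is connected and its nodes are normal. Then the outside reduces to any given
system on $\delta(Y)$ built from wires and boundedly many $4$-nodes.
\end{lemma}
\begin{proof}
No small region contains all the nodes that have vertices. So Lemma~\ref{petals} gives as many
petals as we need, each containing a vertex. Each petal reduces to one $4$-node and some wires,
by Lemmas~\ref{facts}(c) and~\ref{flatext}. Let $Z$ be the tight union of $Y$ and the petals. It
remains to realize a prescribed pairing of $\delta(Z)$ by edge-disjoint trails outside $Z$.

We use the following result~\cite[(5.4)]{GM13}. Let $S$ be a set of vertices of even size in a
graph that has a clique minor with at least $\frac32|S|$ branch sets. Suppose that no separation
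of order less than $|S|$ has $S$ on one side and a branch set strictly on the other. Then every
pairing of $S$ is realized by disjoint paths. Apply this to the line graph of the outside of $Z$,
with $S=\delta(Z)$ and with the lines that miss $Z$ as branch sets. A forbidden separation would
give a small region of smaller order containing $Z$.
\end{proof}

\begin{theorem}\label{structure}
For each graph $H$ there is an integer $p$ such that, for all large $\theta$, every graph $G$
with a $\theta$-seed and no $H$ vertex-minor has a model within distance $p$ of $L(G)$.
\end{theorem}
\begin{proof}
Let $t=|V(H)|$. Using Theorem~\ref{nearflat}, put $p_1=p(t)$, $p_2=p((p_1+1)t)$, and
$p=p_1+p_2$. We use induction on $|V(G)-U|$. The circle graph $G[U]$ has a network of
$4$-nodes~\cite{B2}. Otherwise take a model of $G-x$ for some $x\notin U$, and add $x$ to $L_0$
as an isolated vertex. This gives a model $\tL$ at distance $d\le p+2$ from $L=L(G)$.

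Let $\Phi$ be the $d$-dimensional space of functionals $\ip y\cdot$ on $\tL$ with $y\in L$. Its
common kernel is $L\cap\tL$. Take $J$ from Lemma~\ref{scaffold}, and let $Q$ be the set of the
vertices $q_*$ and $q_{ij}$. For $D\supseteq Q$, each functional in $\Phi$ acts on $L(J[D])$
through lifts. Deleting the vertices outside $D$ from their nodes gives a network for $J[D]$
with the same scaffold.

A vector of $L(J[Q])$ that vanishes at $q_*$ is a sum of an even number of generators of the
$q_{ij}$. So, on $J[Q]$, the node of $q_*$ carries every functional in $\Phi$.

Put $k=2^{2p+2}(4p+9)$. Let $c\ge4$ be the constant of Lemma~\ref{near} for this $k$ and no
exceptional node. Call $\varphi\in\Phi$ \emph{light} if its restriction to $L_1$ is carried by a
small region of order at most $c$.

\begin{claim}\label{local}
If $\varphi$ is not light, then there is a set $D_\varphi\supseteq Q$ whose network has normal
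nodes and has small regions $Y\subseteq Y^+$ of bounded order, such that:
\begin{itemize}
\item $Y$ is tight, carries $\varphi$, and has a regular full choice with $k$ odd wires, and
\item all vertices of $D_\varphi$ outside $Y^+$ belong to $Q$.
\end{itemize}
\end{claim}
\begin{proof}
Add the vertices of $L_1$ to $Q$ one at a time, keeping the induced subgraph of $J$ connected,
and normalize each network. A step changes only one node of the original network. So the least
order of a small region carrying $\varphi$ rises by a bounded amount at each step. Stop when it
first exceeds $c$, and let $Y$ attain it. Then $Y$ is tight, and Lemma~\ref{near}, applied to the
system $Y$, gives the odd wires.

To \emph{prune} a node is to delete its vertices outside $Q$, leaving wires and at most one
$4$-node. Prune a maximal set of nodes outside $Y$ subject to $Y$ remaining tight. Apply
Lemma~\ref{petals} to the nodes that still have vertices outside $Q$. Suppose that there is a
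petal $Z$. Since $Y\cup Z$ is tight, every small region that contains $Y$ and misses $Z$ has at
least $|\delta(Y)|$ edges that leave it and do not enter $Z$. So we could prune $Z$ as well, a
contradiction. Hence a region $Y^+$ of bounded order contains all these nodes.
\end{proof}

\begin{claim}
The light functionals span a subspace of codimension at most $p_1$ in $\Phi$.
\end{claim}
\begin{proof}
Otherwise there is a subspace $\Psi\subseteq\Phi$ of dimension $p_1+1$ with no nonzero light
element. Projection onto the $s_v$-coordinates maps $L\cap\tL$ to a subspace of codimension $d$,
where the bases are now those of $J$. So there is a set $S$ of $d$ vertices such that each
functional in $\Phi$ is represented by a vector of $L$ that follows $(t_v)$ outside $S$. Let $D$
be the union of $S$ and the sets $D_\varphi$ for nonzero $\varphi\in\Psi$.

Each edge of the network of $J[Q]$ is an arc of the tour. A region $Y^+$ meets boundedly many
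lines, so it contains boundedly many vertices of $Q$. An arc that meets $Y^+$ either crosses its
boundary or ends at one of those vertices, so $Y^+$ meets boundedly many arcs. Hence the network
of $J[Q]$ has a closed small region $Z$ of bounded order that contains $q_*$ and everything met
by the regions $Y^+$ or by the nodes containing $S$. The networks of $J[Q]$ and $J[D]$ have the
same outside $N$ of $Z$. So $L(J[D])=N\circ\tilde M$, where $\tilde M$ is flat and includes any
vertices of $D$ in $L_0$.

Since $Z$ contains $q_*$, the vectors of $N$ that vanish on $\delta(Z)$ lift to $L\cap\tL$. By
Lemma~\ref{factor}, reducing $L$ by $(t_v)$ outside $D$ gives a system $N\circ M$, with $M$
within distance $d$ of $\tilde M$. As $S\subseteq D$, each functional in $\Psi$ is represented on
$\tilde M$ by a vector of $M$. By Lemmas~\ref{universal} and~\ref{route}, $M$ is not $t$-rich. So
there is a flat system $\hat M$ within distance $p_1$ of $M$. By counting dimensions, some nonzero
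$\varphi\in\Psi$ is represented by a vector of $\hat M$.

Delete $D-D_\varphi$, link the region $Y$ of Claim~\ref{local} to $\delta(Z)$, and reduce $Y$ as
in that claim. We get a choice $T$, regular for $\tilde M$, with $k$ odd wires. The distance from
$\tilde M$ to $\hat M$ is at most $2p+2$. So $4p+9$ of the lifts are congruent modulo $\hat M$.
They lie outside $\hat M$, since they are odd for $\varphi$. Make $T$ regular for $\hat M$ by
changing it at no more than $2p+2$ vertices. At most two of the lifts are nonzero at any vertex,
so five of them, say $z_1,\dots,z_5$, still follow $T$.

Let $w_i$ be the wire of $z_i$. The matching $\hat M/T$ contains all the sums $w_i+w_j$, and so
it contains each $w_i$. The lift of $w_1$ in $\hat M$ is $z_1+n$ for some nonzero $n$ that
vanishes on the points. The lift of each $w_i$ is then $z_i+n$. At a vertex where $n$ is nonzero,
at least three of these wires are odd. This contradicts the flatness of $\hat M$.
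\end{proof}

Let $Y$ be a closed small region of bounded order that carries a basis of light functionals for
their span. Let $N$ be its outside, and let $N^0$ consist of the vectors of $N$ that vanish on
$\delta(Y)$. Then $L\cap N^0$ has codimension at most $p_1$ in $N^0$. So
$L'=(L\cap(N^0)^\perp)+N^0$ is within distance $p_1$ of $L$. By Lemma~\ref{factor},
$L'=N\circ M$, where the vertices of $M$ are those of $Y$ and $L_0$.

By~\eqref{pert}, $L'$ does not contain $(p_1+1)H$. So $M$ is not $(p_1+1)t$-rich, by
Lemmas~\ref{universal} and~\ref{route}. Replace $M$ by a flat system within distance $p_2$, and
take a network for it from Theorem~\ref{flat}. The result is within distance $p$ of $L$, and each
node contains boundedly many vertices of $U$. Every union of its components has rank zero, so one
component contains all but boundedly many vertices of $U$. Take that component as $L_1$ and
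normalize its network.
\end{proof}

\section{Extracting the copies}

It remains to deduce Theorem~\ref{main}. A set $W$ of vertices is \emph{well-linked} if
$\rho(X)\ge\min(|W\cap X|,|W-X|)$ for every set $X$. Such a set forces rank-width at least
$|W|/3$; see~\cite{OS}.

\begin{lemma}\label{seed}
For each $c$ and all large $\theta$ there is an integer $w$ with the following property. If $G$
has a well-linked set $W$ of size at least $w$, then a locally equivalent graph has a
$\theta$-seed $U$ such that $|X\cap W|\le c$ whenever $\rho(X)\le c$ and $X$ contains at most
half of $U$.
\end{lemma}
\begin{proof}
Let $G_0$ be a minimal vertex-minor in which $W$ is well-linked. By Theorem~\ref{grid}, we may
assume that $U\subseteq V(G_0)$. By Lemma~\ref{shrink}, each subset of $V(G_0)-W$ of rank $r$ in
$G_0$ has fewer than $4^r$ vertices. If $|X\cap W|>c$, then $|W-X|\le c$. So the complement of
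$X$ contains at most $c+4^{2c}$ vertices of $G_0$, which is less than half of $U$.
\end{proof}

\begin{lemma}\label{detach}
If $\rho(X)\le r$ and $G[X]$ contains $(r+1)H$, then some reduction of vertices of $X$ has a copy
of $H$ as a direct summand, with all its vertices in $X$.
\end{lemma}
\begin{proof}
We may assume that $G[X]=(r+1)H$. Go through the copies in turn. From each, select a vertex whose
neighbourhood outside $X$ is independent of those already selected. For some copy $S$ this is
impossible. Reduce each selected vertex $v$ by $s_v$, and delete the other vertices of $X-S$. The
generators of the selected vertices follow this choice. Adding them to the generators of $S$
cancels all coordinates outside $X$.
\end{proof}

\begin{lemma}\label{clean}
For all $r$ and $k$ there is an integer $n(r,k)$ with the following property. Given $n(r,k)$
disjoint sets of rank at most $r$ in a graph, there are $k$ of them that all have rank zero in
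some reduction of the vertices outside these $k$ sets.
\end{lemma}
\begin{proof}
We use induction on $r$, and may assume that very many of the sets $X_i$ have rank exactly
$r\ge1$. In each, choose $r$ vertices whose neighbourhoods outside $X_i$ are independent, and let
$y_i$ be the first. By Ramsey's theorem, we can keep $2n(r-1,k)$ of the sets so that the
adjacencies between the chosen vertices of $X_i$ and $X_j$ are the same for all $i<j$. Delete all
other vertices.

Now $y_{2i-1}$ and $y_{2i}$ are twins outside $X_{2i-1}\cup X_{2i}$, so the sum of their
generators is supported on that set. Reduce $X_{2i}$ by a choice that this vector follows. Then
$X_{2i-1}$ supports a new vector, and its rank falls below $r$. Do this for every $i$ and apply
induction.
\end{proof}

Let $H_1,\dots,H_m$ be connected graphs, each with an edge. For $X\subseteq V(G)$, let $\pi_i(X)$
be the least distance from $L(G[X])$ to a system that does not contain $H_i$. This function is
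monotone. Since $H_i$ is connected, disjoint sets $X$ and $X'$ satisfy
\begin{equation}\label{sub}
\pi_i(X\cup X')\le\pi_i(X)+\pi_i(X')+2\rho(X).
\end{equation}
Any two systems on $X$ that contain the vectors of $L(G)$ supported on $X$ are within distance
$\rho(X)$. In particular, local equivalence changes $\pi_i(X)$ by at most $\rho(X)$.

\begin{theorem}\label{pack}
For each $k$ there is an integer $t$ such that every graph $G$ with $\pi_i(V(G))\ge t$ for all
$i$ contains $\bH=k(H_1\cup\dots\cup H_m)$.
\end{theorem}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Suppose that $G$ does not contain $\bH$,
and write $V=V(G)$. All constants below are independent of $t$, which is chosen last. Take $p$
from Theorem~\ref{structure} for $\bH$.

\begin{claim}\label{tangle}
There are integers $c$ and $w>2c$ such that, for every well-linked set $W$ of size $w$, there is
a set $Y$ with $\rho(Y)\le c$, $|Y\cap W|\le c$, and $\pi_1(V-Y)\le2c$.
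\end{claim}
\begin{proof}
The value of $c$ emerges below and does not depend on $\theta$. Pass to the locally equivalent
graph and the seed of Lemma~\ref{seed}, and take a model $\tL$ within distance $p$.

Two small regions of order four that share a normal node have a union of order at most four. So
the normal nodes are partitioned into \emph{parts}: the maximal small regions of order four, and
the remaining nodes with six points. Each part is connected and tight. By submodularity, a closed
region contains every part with which it shares a normal node.

Let $h=\max_i|V(H_i)|$. A \emph{type} is a system with at most six points and between one and $h$
vertices, up to isomorphism. A part \emph{has} each type to which it reduces. For each type,
consider the least order of a small region containing all the parts that have it. Take a rapidly
increasing sequence $c_0<c_1<\cdots$. There are boundedly many types, so for some bounded $j$
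none of these orders lies in $(c_j,c_{j+1}]$. Call a type \emph{rare} if its order is at most
$c_j$, and \emph{common} otherwise. Let $Z$ be a closed region, of order bounded in terms of
$c_j$, that contains all parts having a rare type. Let $Y$ consist of the vertices of $Z$ and of
$L_0$. Choose $c\ge p+|\delta(Z)|$, uniformly in $j$. Then $\rho(Y)\le c$, and $|Y\cap W|\le c$
by Lemma~\ref{seed}.

Let $I$ be the set of indices $i$ such that $H_i$ can be obtained by gluing together at most $h$
systems of common types. Deleting $Y$ from $\tL$ leaves a gluing of the parts outside $Z$. If
this system contains $H_i$, then $i\in I$, because a part with no vertex of $H_i$ reduces to a
matching. So $\pi_i(V-Y)\le p$ for all $i\notin I$. If $1\notin I$ we are done, allowing for the
local equivalence.

Suppose that $1\in I$. By~\eqref{sub}, $\pi_i(Y)\ge t-p-2c$ for $i\notin I$. This changes by a
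bounded amount if we use a graph for $\tL$ instead. By induction and Lemma~\ref{detach}, some
reduction of vertices of $Y$ in $\tL$ has $(p+1)k$ copies of each $H_i$ with $i\notin I$ as a
direct summand.

Now apply Lemma~\ref{petals} to each common type in turn, starting from $Z$ together with the
petals already found. Since $c_{j+1}$ is large, we obtain $(p+1)kmh$ petals for each common type.
Each contains a part having that type, and the union of $Z$ and all the petals is tight. As parts
are tight, each petal reduces to its type together with some wires. By Lemma~\ref{route}, we can
glue these types into $(p+1)k$ copies of each $H_i$ with $i\in I$, while pairing the other edges,
including those of $\delta(Z)$, among themselves. So $\tL$ contains $(p+1)\bH$, contrary
to~\eqref{pert}.
\end{proof}

We next split $V$ recursively into a binary tree of sets, as in~\cite{OS}. A set $X$ is a leaf if
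$\pi_1(X)\le2c$; this includes all singletons. Every other set $X$ will have $\rho(X)\le w$. If
$\rho(X)<w$, split off one vertex. Otherwise choose a set $W\subseteq V-X$ of size $w$ whose
columns span the cut matrix of $X$. For every set $Y$,
\[\rho(X\cap Y)\le\rho(Y)+|W\cap Y|.\]
If some $Y$ shows that $W$ is not well-linked, then $X\cap Y$ and $X-Y$ both have rank less than
$w$, and we split $X$ into these two sets. Otherwise take $Y$ from Claim~\ref{tangle}. Then
$X\cap Y$ has rank less than $w$, and $X-Y$ is a leaf of rank at most $2w$, so we again split
$X$ in this way. In each case both sets are proper subsets of $X$.

Put $r=4w$, and call a set \emph{heavy} if its rank is at most $r$ and $\pi_1>r$. Define
$\tau_1=r+1$ and $\tau_j=2\tau_{j-1}+\tau_1+2r$. We claim that a set $X$ of the tree with
$\pi_1(X)\ge\tau_j$ contains $j$ disjoint heavy sets. For $j>1$, take a minimal set
$X'\subseteq X$ of the tree with $\pi_1(X')\ge\tau_{j-1}$. It is not a leaf, so
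$\pi_1(X')<2\tau_{j-1}+r$ by~\eqref{sub}. Hence $X-X'$ is heavy, and induction applies to $X'$.

Let $n=n(r,k)$. Since $t$ is large, there are $mn$ disjoint heavy sets. Divide them into $m$
groups of $n$, and let $A_1,\dots,A_m$ be the unions of the groups; each has rank at most $nr$.
By~\eqref{sub} and monotonicity, for each $i$ there is at most one $j$ with
$\pi_i(V-A_j)<t/2-nr$. So some $j$ has $\pi_i(V-A_j)\ge t/2-nr$ for all $i\ne1$. By induction and
Lemma~\ref{detach}, some reduction of vertices of $V-A_j$ has $k(H_2\cup\dots\cup H_m)$ as a
direct summand.

Finally, apply Lemma~\ref{clean} in the other summand to the heavy sets in $A_j$. We obtain $k$
direct summands. Each lies on a heavy set $X$ and is within distance $r$ of $L(G[X])$, so it
contains $H_1$. Thus $G$ contains $\bH$, a contradiction.
\end{proof}

We finish by deriving the main theorem, which we state once more.

\newtheorem*{again}{Theorem~\ref{main}}
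\begin{again}
For every graph $H$ with an edge and every positive integer $k$, there is an integer $t$
such that each graph either has a vertex-minor isomorphic to $kH$, or has a
$t$-perturbation with no vertex-minor isomorphic to $H$.
\end{again}
\begin{proof}
Let $H_1,\dots,H_m$ be the components of $H$ that have an edge, and let $k'=k|V(H)|$. Then
$k'(H_1\cup\dots\cup H_m)$ has $kH$ as an induced subgraph. Take $t$ from Theorem~\ref{pack} for
$k'$. If $G$ does not contain $kH$, then $\pi_i(V(G))<t$ for some $i$. So $G$ has a
$t$-perturbation that does not contain $H_i$, and hence does not contain $H$.
\end{proof}

\end{document}
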